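\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{question}[lem]{Question}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{example}[lem]{Example}
\newtheorem*{convention*}{Conventions}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\inv}{^{-1}}
\newcommand{\se}{\subseteq}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Ponzi schemes and bounded orbits]{Ponzi schemes and bounded orbits\\ in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gheysens and Monod proved that every non-amenable locally compact $\sigma$-compact group has a continuous affine action on a Hilbert space with a bounded orbit and no fixed point. We give a short and elementary proof: the group acts on the solutions of a single translation invariant linear equation, which has a bounded solution but no constant one.

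The orbit that we obtain is even relatively compact in norm. This answers two questions of Gheysens and Monod.
\end{abstract}
\maketitle

\section{Introduction}
Amenability of a topological group $G$ means that a fixed point exists whenever $G$ acts continuously and affinely on a non-empty convex compact subset of a locally convex space. In a Hilbert space, the closed convex hull of a bounded orbit is weakly compact, so affine actions with a bounded orbit are natural test cases. Gheysens and Monod discovered that, for a large class of groups, no other test is needed.

\begin{thmintro}[Gheysens--Monod~\cite{GM}]\label{thm:main}
A locally compact $\sigma$-compact group is amenable as soon as each of its continuous affine actions on a separable Hilbert space having a bounded orbit fixes a point.
\end{thmintro}

The proof in~\cite{GM} (see also~\cite{Gheysens}) starts from a bounded cohomology class of a surface group. The resulting action is carried over to other groups by a new form of induction. Reaching all non-amenable groups requires the Gaboriau--Lyons theorem~\cite{GL}, its extension to non-discrete groups by percolation theory, and structure theory based on Hilbert's fifth problem. We know of no other proof in the literature.

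In~\cite[\S9]{GM}, the authors ask for an elementary proof. They also ask whether it suffices to test actions that preserve a non-empty \emph{norm-compact} set. Both questions are raised already for discrete groups. We answer them together by proving the following statement.

\begin{thmintro}\label{thm:compact}
Let $G$ be a locally compact $\sigma$-compact group and let $X$ be a compact $G$-space without invariant probability measure.

Then there are a continuous affine $G$-action without fixed point on a separable Hilbert space $V$ and a norm-continuous $G$-equivariant map $X\to V$.
\end{thmintro}

\noindent
Every non-amenable group has such a space $X$, and the image of $X$ in $V$ is an invariant norm-compact set. The proof uses only textbook facts about Haar measure and Banach space duality.

\subsection*{The proof for countable groups}
A countable group $G$ is non-amenable exactly when it supports a ``Ponzi scheme'', compare Block--Weinberger~\cite{BW}. In the form that suits us, this is a finite set $S\se G$ together with a bounded solution $\xi=(\xi_s)_{s\in S}\colon G\to\RR^S$ of the equation
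\begin{equation}\label{eq:ponzi}
\sum_{s\in S}\big(\xi_s(ts)-\xi_s(t)\big)=1 \qquad (t\in G).
\end{equation}
If each $t$ pays the amount $\xi_s(t)$ to $ts\inv$, then everybody makes a profit of one.

Choose a function $p>0$ on $G$ of sum $1/2$ and set $w=\delta_e+p+p*p+\cdots$. Then $w$ is positive and summable, and $p(g)\,w(g\inv t)\leq (p*w)(t)\leq w(t)$. Hence left translations are bounded operators on $\ell^2(G,w;\RR^S)$.

Let $V$ be the set of all solutions of~\eqref{eq:ponzi} in this Hilbert space. It is a closed affine subspace, and it is invariant because left and right translations commute. A bounded solution has a bounded orbit, since $w$ is summable. A fixed point would be a constant function, and constants do not solve~\eqref{eq:ponzi}. This is Theorem~\ref{thm:main} for countable groups.

\subsection*{The general case, and earlier work}
The same argument works for locally compact groups. We produce a continuous Ponzi scheme in Section~\ref{sec:ponzi} and a weight in Section~\ref{sec:weight}, and we combine them in Section~\ref{sec:proofs}.

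Each ingredient has a history. Lemma~\ref{lem:ponzi} is a version for compact $G$-spaces of the Block--Weinberger criterion. Its proof rests on the classical device of passing to absolute values in the theory of invariant means~\cite{Day}. Sums of differences of translates on non-amenable groups also appear in the study of translation invariant functionals, see Willis~\cite{Willis}.

Translations on a weighted $L^2$-space are central to~\cite{GM}, where the weights are called \emph{moderate measures}. Such spaces were used much earlier by Baayen--de~Groot~\cite{BdG} to linearize group actions, and the map $\Phi$ of Section~\ref{sec:proofs} is of their type. The existence of suitable weights is known, see~\cite{Paalman}, \cite{HP} and~\cite[\S3]{GM}. We include a quick construction by a series of convolution powers; Kuznetsova~\cite[Thm.~1.1]{Kuznetsova} used a similar series to obtain weighted convolution algebras.

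Our contribution is the observation that an exact equation such as~\eqref{eq:ponzi} survives the linearization and excludes fixed points from a whole affine subspace.

\begin{convention*}
Scalars are real and continuity of an action means joint continuity. A \emph{compact $G$-space} is a non-empty compact Hausdorff space with a continuous $G$-action. Measures are Radon, and a signed measure $\nu$ carries the total variation norm $\|\nu\|$. The group acts on measures by push-forward and on functions by $(gf)(x)=f(g\inv x)$; on $G$ itself, this refers to left multiplication.
\end{convention*}

\section{Continuous Ponzi schemes}\label{sec:ponzi}
We shall use the following standard fact~\cite[Thm.~4.13]{Rudin}: a bounded operator $T$ between Banach spaces is onto if there is $\varepsilon>0$ with $\|T^*\nu\|\geq\varepsilon\|\nu\|$ for all $\nu$.

\begin{lem}\label{lem:ponzi}
Let $X$ be a compact $G$-space without invariant probability measure. Then there are a finite set $S\se G$ and a continuous map $f=(f_s)_{s\in S}\colon X\to\RR^S$ such that
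\begin{equation}\label{eq:X}
\sum_{s\in S}\big(f_s(s\inv x)-f_s(x)\big)=1 \qquad\text{for all } x\in X.
\end{equation}
\end{lem}

\begin{proof}
For $S\se G$ finite and $\varepsilon>0$, the probability measures $\nu$ on $X$ satisfying $\sum_{s\in S}\|s\inv\nu-\nu\|\leq\varepsilon$ form a weak-$*$ compact set. These sets are directed downwards, and a point common to all of them would be invariant. Thus one of them is empty; we fix the corresponding $S$ and $\varepsilon$.

If $\nu$ is any non-zero signed measure, then $|\nu|/\|\nu\|$ is a probability measure. Therefore
$$\sum_{s\in S}\|s\inv\nu-\nu\| \ \geq\ \sum_{s\in S}\big\|s\inv|\nu|-|\nu|\big\| \ \geq\ \varepsilon\|\nu\|.$$
The left hand side is $\|T^*\nu\|$ for the operator
$$T\colon C(X)^S\longrightarrow C(X),\qquad Tf=\sum_{s\in S}(sf_s-f_s),$$
where $C(X)^S$ has the maximum norm. Hence $T$ is onto, and we take $f$ with $Tf=1$.
\end{proof}

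\begin{example}
Let $G$ be free on $S=\{a,b\}$ and let $X$ be its boundary. Write $[s]$ for the set of infinite reduced words beginning with the letter $s$, so that $s[s\inv]=X\setminus[s]$. For $f_s=\mathbf{1}_{[s\inv]}$ we have $sf_s-f_s=1-\mathbf{1}_{[s]}-\mathbf{1}_{[s\inv]}$. Summing over $S$ gives~\eqref{eq:X}.
\end{example}

\section{A weight}\label{sec:weight}
From now on, $G$ is locally compact and $\sigma$-compact, and $\mathrm{d}t$ is a left Haar measure. Recall that the convolution $(\varphi*p)(t)=\int_G\varphi(u)\,p(u\inv t)\dd u$ satisfies $g(\varphi*p)=(g\varphi)*p$ and $\|\varphi*p\|_1\leq\|\varphi\|_1\|p\|_1$.

\begin{lem}\label{lem:weight}
There is an almost everywhere positive $w\in L^1(G)$ with the following property. For every compact $Q\se G$ there is $C>0$ such that $gw\leq Cw$ for all $g\in Q$.
\end{lem}

\begin{proof}
Cover $G$ by a sequence of relatively compact open sets $U_n$ and choose $c_n>0$ so that $p=\sum_n c_n\mathbf{1}_{U_n}$ has integral $1/2$. Let $\varphi$ be the indicator function of a compact identity neighbourhood $U$. On every compact set, $p$ has a positive lower bound, and hence so does $\varphi*p$. The series
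$$w=\varphi+\varphi*p+\varphi*p*p+\cdots$$
converges in $L^1(G)$, and $w\geq\varphi*p>0$.

Since $QU$ is compact, there is $C$ such that $g\varphi\leq\mathbf{1}_{QU}\leq C\,\varphi*p$ for all $g\in Q$. Convolving repeatedly with $p$ on the right and summing, we find $gw\leq C(w-\varphi)\leq Cw$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:compact}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Take $S$ and $f$ from Lemma~\ref{lem:ponzi} and $w$ from Lemma~\ref{lem:weight}. The group $G$ acts linearly by left translations on the Hilbert space $\sH=L^2(G,w\dd t;\RR^S)$. Indeed, $\|g\xi\|^2=\int_G|\xi|^2\,(g\inv w)\dd t$, so that $g$ is a bounded operator whose norm is a locally bounded function of $g$. Since $f$ is bounded and $w$ integrable, we can define
$$\Phi\colon X\longrightarrow\sH,\qquad \Phi(x)(t)=f(t\inv x).$$
This map is equivariant. Thus the closed affine hull $V\se\sH$ of $\Phi(X)$ is $G$-invariant. Once an origin is chosen, $V$ is a Hilbert space with an affine $G$-action.

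\smallskip
\emph{There is no fixed point in $V$.} Evaluating~\eqref{eq:X} at $t\inv x$ shows that $\Phi(x)$ solves~\eqref{eq:ponzi}. The property of solving~\eqref{eq:ponzi} almost everywhere passes to affine combinations. It also passes to limits in $\sH$, because a convergent sequence has a subsequence converging almost everywhere and right translations preserve null sets. It therefore holds for all $\xi\in V$.

On the other hand, a fixed vector $\xi\in\sH$ is almost everywhere constant. Indeed, the restriction of $\mathrm{d}t$ to any set $\{\xi_s>c\}$ is left invariant, so this set is null or co-null by uniqueness of the Haar measure. For such $\xi$, the left hand side of~\eqref{eq:ponzi} vanishes almost everywhere. Thus $\xi\notin V$.

\smallskip
\emph{The map $\Phi$ is continuous and $V$ is separable.} For $x,y\in X$ and $Q\se G$ compact, we have
$$\|\Phi(x)-\Phi(y)\|^2\leq\|w\|_1\,\sup_{t\in Q}\big|f(t\inv x)-f(t\inv y)\big|^2+4\|f\|_\infty^2\int_{G\setminus Q}w\dd t.$$
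The last term is as small as we wish for a suitable $Q$. For this $Q$, the supremum tends to zero as $y\to x$, by compactness of $Q$ and continuity of the action on $X$. Hence $\Phi$ is continuous. In particular $\Phi(X)$ is norm-compact, and so $V$ is separable.

\smallskip
\emph{The action on $V$ is continuous.} The vectors $\xi\in\sH$ for which $g\mapsto g\xi$ is continuous form a linear subspace, which is closed by local boundedness. It contains $\Phi(X)$ because $g\Phi(x)=\Phi(gx)$, and hence it contains $V$. Joint continuity at $(g,\xi)\in G\times V$ now follows from local boundedness and from $\|h\eta-g\xi\|\leq\|h\|\,\|\eta-\xi\|+\|h\xi-g\xi\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is not amenable, and let $X$ be a convex compact $G$-space without fixed point. Every probability measure $\nu$ on $X$ has a barycentre, namely the unique $b\in X$ with $\psi(b)=\int\psi\dd\nu$ for all continuous affine $\psi\colon X\to\RR$, see~\cite[\S1 and~\S4]{Phelps}. The barycentre of an invariant measure would be fixed, so Theorem~\ref{thm:compact} applies to $X$. The action on $V$ has no fixed point, and the orbit of any point of $\Phi(X)$ is relatively compact in norm, hence bounded.
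\end{proof}

\section{Remarks and a question}

\begin{rem}
The closed convex hull of a norm-compact set is norm-compact. We have thus shown that a locally compact $\sigma$-compact group is amenable \emph{if and only if} every continuous affine action on a separable Hilbert space preserving a non-empty norm-compact convex set has a fixed point. The same holds for complex Hilbert spaces, by complexifying $V$.
\end{rem}

\begin{rem}
The hypothesis of Theorem~\ref{thm:compact} is also necessary. If $\nu$ is an invariant probability measure on $X$ and $\Phi\colon X\to V$ is continuous and equivariant, then $\int_X\Phi\dd\nu$ is a fixed point.
\end{rem}

\begin{rem}
Lemma~\ref{lem:ponzi} holds for every group; $\sigma$-compactness enters through the weight. It cannot be omitted from Theorem~\ref{thm:main}: the discrete group of all permutations of the integers is a counterexample, see~\cite[\S1]{GM}.
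\end{rem}

\begin{rem}
The measurable solution of the von Neumann problem for locally compact groups and its application to unitarisability are further results of~\cite{GM}. Our argument neither uses nor reproves them.
\end{rem}

By the Ryll-Nardzewski theorem, the linear part of a fixed point free action with a bounded orbit is never uniformly bounded, as noted in~\cite[\S1]{GM}. For a finitely generated group, its norm grows at most exponentially in the word length. Our construction says nothing about the range in between.

\begin{question}
Which finitely generated non-amenable groups have an affine action on a Hilbert space with a bounded orbit, no fixed point, and a linear part of subexponential growth?
\end{question}

\end{document}
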